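\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\qs}{Q_\mathrm{s}}
\newcommand{\as}{\alpha_\mathrm{s}}
\newcommand{\asb}{\bar{\alpha}_\mathrm{s}}
\newcommand{\nc}{N_\mathrm{c}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{b}}
\newcommand{\rt}{\boldsymbol{r}}
\newcommand{\xt}{\boldsymbol{x}}
\newcommand{\zt}{\boldsymbol{z}}
\newcommand{\qt}{\boldsymbol{q}}
\newcommand{\Dt}{\boldsymbol{\Delta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\se}{sec.~}

\begin{document}

\begin{frontmatter}

\title{Measuring long range rapidity correlations with an eA collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long range rapidity correlations in nucleus-nucleus collisions depend on the
covariance of the nuclear gluon density at two different momentum fractions.
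We show how to measure this covariance in deep inelastic scattering, using the
distribution of the rapidity gap in incoherent vector meson production. For the
full nonlinear JIMWLK evolution, the overlap of the gap distributions at two
energies bounds the covariance, and equals it to first order in the rapidity
separation. In the double logarithmic regime the covariance at any separation is
an explicit linear transform of the gap and $Q^2$ dependence of the cross
section, up to a boundary term that we bound. No model of the fluctuations is
needed. This fixes the part of the glasma energy density correlation that comes
from each nucleus separately, and gives a parameter-free lower bound on
forward-backward fluctuations in the initial state.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

The matter produced at a given rapidity in a heavy ion collision comes from
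gluons with a definite momentum fraction $x$ in each nucleus. A correlation
between two distant rapidities therefore involves the joint fluctuations of the
gluon density at two values of $x$. A deep inelastic scattering (DIS) event has
only one value of $x$, so it is not obvious how an electron ion collider (EIC)
could measure such a correlation. Lappi~\cite{Lappi:2009} argued from causality
that a corresponding DIS observable should exist, and left its formulation as an
open problem.

Much is known about the two sides separately. In AA collisions, rapidity
correlations have been expressed in terms of trajectories of the JIMWLK
evolution~\cite{Gelis:2008sz} and computed for specific initial
conditions~\cite{Dusling:2009ni,Schenke:2016ksl}. The dilute-dense case is
treated in~\cite{Iancu:2013uva,Lappi:2019kif}. In DIS, incoherent diffraction
measures the variance of the scattering amplitude~\cite{Good:1960ba}, and hence
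gluon fluctuations at a single $x$~\cite{Frankfurt:2008vi,Mantysaari:2016ykx}.
The usual way to connect the two sides is to fit a model of the fluctuations to
DIS data and evolve it, see e.g.~\cite{Mantysaari:2025}. Simplifying assumptions
matter here: the common Gaussian approximation was recently found to fail for
incoherent diffraction~\cite{Lappi:2026}.

The idea that rapidity gaps and long range correlations have a common origin is
familiar from Regge theory, see e.g.~\cite{Khoze:2010by}. The closest earlier
result known to us is that of Refs.~\cite{Blok:2012mw,Blok:2016lmd}. There the
correlated two-gluon distribution of a proton at $x_1\neq x_2$ is written as an
integral over the diffractive mass, assuming Regge factorization with fitted
triple-Regge vertices.

In this paper we obtain the correlation from cross sections without Regge
factorization, a Gaussian ansatz or the large $\nc$ limit. We work at leading
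logarithmic accuracy in $x$ and take two published factorization formulas as
input, one for diffraction~\cite{Kovner:2006ge} and one for AA
collisions~\cite{Gelis:2008sz}. The second is needed only in \se\ref{sec:aa}.
The main result is the inversion formula~\eqref{eq:main}. It is accompanied by
the bounds~\eqref{eq:bound}, which also hold in the saturation regime, and by the
consequences~\eqref{eq:aa}--\eqref{eq:fb} for the glasma.

\section{High energy evolution and rapidity gaps}\label{sec:evol}

In the Color Glass Condensate a nucleus is described by Wilson lines
$U_y(\xt)\in\mathrm{SU}(\nc)$. The rapidity $y=\ln(x_0/x)$ is counted from the
start of the evolution. The Wilson lines perform a Markov random walk in
$y$~\cite{Blaizot:2002np}, generated by the JIMWLK Hamiltonian $H$, so that
$\partial_y\langle O\rangle=\langle HO\rangle$. We take the distribution at $y=0$
to be invariant under global color rotations and rotations of the transverse
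plane. It is otherwise arbitrary, and may contain nucleon positions, hot spots
and non-Gaussian color charges. We assume that the second moments used below are
finite, as they are on a finite transverse lattice.

We write $\delta O=O-\langle O\rangle$, and use the scalar product
$(X,X')=\langle X^*X'\rangle$ with norm $\|X\|$. Let $E_s$ be the average over
the evolution beyond rapidity $s$, with the trajectory up to $s$ held fixed.
Being conditional expectations, the $E_s$ are orthogonal projectors, and
\begin{equation}\label{eq:proj}
E_sE_{s'}=E_{\min(s,s')},\qquad
E_s\,O[U_Y]=\big(e^{(Y-s)H}O\big)[U_s]\quad\text{for } s\le Y .
\end{equation}

In the dipole picture the amplitude for producing a vector meson with transverse
momentum transfer $\Dt$ is
\begin{equation}\label{eq:amp}
\cA[U]=\int\ud^2\bt\,e^{-i\Dt\cdot\bt}\int\ud^2\rt\,\psi(r)\,\cN(\rt,\bt),
\qquad
\cN=1-\frac{1}{\nc}\mathrm{Re}\,\mathrm{tr}\,
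U(\bt+\tfrac{\rt}{2})U^\dagger(\bt-\tfrac{\rt}{2}),
\end{equation}
where $\psi$ is the real overlap of the photon and meson wavefunctions. A hard
probe selects a small dipole, $r^2\sim1/(Q^2+M_V^2)$, and measures the gluon
density~\cite{Ryskin:1992ui}. Indeed, expanding in $r$ and averaging over the
direction of $\rt$ gives
\begin{equation}\label{eq:G}
\cN=\frac{g^2r^2}{8\nc}\,G(\bt),\qquad G=\alpha^{ia}\alpha^{ia},\qquad
\alpha^i=\frac{i}{g}U\partial^iU^\dagger ,
\end{equation}
with $G$ taken at the resolution $r$. For a hard probe we divide out the known
wavefunction factor, so that $\cA$ is the Fourier transform of $G$.

The longitudinal correlation in the wavefunction is
\begin{equation}\label{eq:C}
C(y,Y)=(X_y,X_Y),\qquad X_Y=\delta\cA[U_Y],\qquad \tau\equiv Y-y\ge0 .
\end{equation}
It is real, because complex conjugation sends $\Dt\to-\Dt$, which is a rotation.
This is the quantity we want to measure.

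Now consider vector meson production at total rapidity $Y$. We allow the nucleus
to break up and radiate in the interval $[0,s]$, and require a gap from $s$ to
the meson. Kovner, Lublinsky and Weigert showed how to compute such cross
sections (Ref.~\cite{Kovner:2006ge}, eqs.~(II.27) and (III.9), with the
projectile final state taken to be the meson alone). One evolves the
\emph{amplitude} across the gap, squares it, and averages over the target at
rapidity $s$:
\begin{equation}\label{eq:klw}
\frac{\ud\sigma(s,Y)}{\ud^2\Dt}\propto
\Big\langle\big|\big(e^{(Y-s)H}\cA\big)[U_s]\big|^2\Big\rangle .
\end{equation}
The coherent part is $|\langle\cA[U_Y]\rangle|^2$. Subtracting it and using
eq.~\eqref{eq:proj}, we find that the incoherent cross section measures
\begin{equation}\label{eq:V}
V(s,Y)\equiv\|E_sX_Y\|^2
=m_Y^2\,\frac{\ud\sigma_\mathrm{inc}(s,Y)/\ud^2\Dt}
{\ud\sigma_\mathrm{coh}(Y)/\ud^2\Dt\,\big|_{\Dt=0}} .
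\end{equation}
Here $m_Y=\langle\cA[U_Y]\rangle_{\Dt=0}$ is known from the forward coherent
cross section.

The edge of the gap thus supplies the second rapidity that DIS seemed to lack.
However, $V$ is the squared length of one vector, whereas $C$ is the scalar
product of two different ones. The next two sections deal with the angle between
them.

\section{Gap distributions in the nonlinear regime}\label{sec:nonlin}

Everything in this section holds for any dipole size. Let $f$ be any functional
of the fields at rapidities up to $y$. Then $(f,X_Y)=(f,E_yX_Y)$, and the Schwarz
inequality gives
\begin{equation}\label{eq:max}
\max_f\frac{|(f,X_Y)|^2}{\|f\|^2\,\|X_Y\|^2}=\frac{V(y,Y)}{V(Y,Y)} ,
\end{equation}
with the maximum at $f=E_yX_Y$. The right hand side is the fraction of incoherent
events with a gap of at least $\tau$. This fraction is therefore exactly the
largest squared correlation coefficient between $X_Y$ and anything at least
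$\tau$ units closer to the valence region. For example, if it falls as
$e^{-a\tau}$, no such correlation coefficient can fall more slowly than
$e^{-a\tau/2}$.

For the particular choice $f=X_y$ we can do better by using the whole gap
distribution. Choose any bins $0=s_0<s_1<\dots<s_n=y$ for the edge of the gap.
The cross sections in these bins are $\sigma_k(Y)=V(s_k,Y)-V(s_{k-1},Y)$, with
$\sigma_0(Y)=V(0,Y)$ for low mass breakup. Measuring them at the two total
rapidities $y$ and $Y$, we form the overlap
\begin{equation}\label{eq:B}
\cB(y,Y)=\sum_{k=0}^n\sqrt{\sigma_k(y)\,\sigma_k(Y)} .
\end{equation}
We claim that, for every real $\lambda$,
\begin{equation}\label{eq:bound}
|C|\le\cB,\qquad
\cB-C\le\frac{e^{\lambda\tau}}{2}
\left(\int_0^\tau\!\ud t\,e^{-\lambda t}\,
\big\|\delta(H\cA-\lambda\cA)[U_{y+t}]\big\|\right)^{2}.
\end{equation}

The first inequality is a discrete form of the Kunita--Watanabe inequality for
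martingales~\cite{Kunita:1967}. By eq.~\eqref{eq:proj}, the operators
$\Pi_0=E_0$ and $\Pi_k=E_{s_k}-E_{s_{k-1}}$ are mutually orthogonal projectors
with sum $E_y$, and $\|\Pi_kX_Y\|^2=\sigma_k(Y)$. Since $E_yX_y=X_y$, we have
$C=\sum_k(\Pi_kX_y,\Pi_kX_Y)$. Applying the Schwarz inequality to each term gives
$|C|\le\cB$.

For the second inequality, define
\begin{equation}\label{eq:u}
u(t)=E_yX_{y+t}=\delta\big(e^{tH}\cA\big)[U_y],
\qquad\text{so that}\quad
\|u(t)\|^2=V(y,y+t),\quad C=(u(0),u(\tau)).
\end{equation}
The Schwarz inequality for the sum~\eqref{eq:B} gives
$\cB\le\|u(0)\|\,\|u(\tau)\|$. With $v(t)=e^{-\lambda t}u(t)$ it follows that
\begin{equation}
e^{-\lambda\tau}(\cB-C)\le\|v(0)\|\,\|v(\tau)\|-(v(0),v(\tau))
\le\tfrac12\|v(\tau)-v(0)\|^2 .
\end{equation}
Now $\partial_tv=e^{-\lambda t}E_y\,\delta(H\cA-\lambda\cA)[U_{y+t}]$, and $E_y$
does not increase the norm. Integrating over $t$ proves eq.~\eqref{eq:bound}.

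Since $H$ is of order $\as$, the choice $\lambda=0$ shows that
\begin{equation}\label{eq:first}
C(y,Y)=\cB(y,Y)+\mathcal{O}\big((\as\tau)^2\big).
\end{equation}
The initial rate of decorrelation is thus measured exactly, however strong the
saturation effects are. If $\cA$ is an eigenfunction of $H$ with eigenvalue
$\lambda$, then $C=\cB$ for all $\tau$. This is the Regge factorized situation,
of the kind assumed in~\cite{Blok:2012mw,Blok:2016lmd}.

The projector structure and the two gap distributions alone cannot give more
than $|C|\le\cB$. To see this, let an independent unit Gaussian two-vector
$\boldsymbol{Z}_k$ be generated in each bin. Set
$X_y=\sum_k\sqrt{\sigma_k(y)}\,\boldsymbol{n}\cdot\boldsymbol{Z}_k$ and
$E_yX_Y=\sum_k\sqrt{\sigma_k(Y)}\,\boldsymbol{n}'\cdot\boldsymbol{Z}_k$, with
unit vectors $\boldsymbol{n}$ and $\boldsymbol{n}'$. The cross sections do not
depend on these vectors, while $C=(\boldsymbol{n}\cdot\boldsymbol{n}')\,\cB$
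covers the whole interval. At large $\as\tau$ we therefore need more information.

\section{The correlation from the $Q^2$ dependence}\label{sec:inv}

In DIS the resolution can be varied, and the evolution equation ties the change
with resolution to the change with rapidity. For
$S_{\xt\xt'}=\mathrm{tr}\,U(\xt)U^\dagger(\xt')/\nc$ the first Balitsky
equation~\cite{Balitsky:1995ub} is the operator identity
\begin{equation}\label{eq:bal}
HS_{\xt\xt'}=\frac{\asb}{2\pi}\int\ud^2\zt\,
\frac{(\xt-\xt')^2}{(\xt-\zt)^2(\zt-\xt')^2}
\left[S_{\xt\zt}S_{\zt\xt'}-S_{\xt\xt'}\right],\qquad
\asb=\frac{\as\nc}{\pi}.
\end{equation}
Fix a size $r_0$ that is small compared with both $1/\qs(Y)$ and $1/|\Dt|$. We
label a hard probe of size $r<r_0$ by $\xi=\asb\ln(r_0^2/r^2)$ and keep the
leading logarithms of $r$. This is the standard double logarithmic
approximation.

Daughter dipoles of size $r\ll R<r_0$ scatter weakly, and their displacement does
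not affect the phase $e^{-i\Dt\cdot\bt}$. They contribute
$\asb r^2\int\ud R^2\,\cN(R)/R^4$ to $H\cN(r)$. Those with $R>r_0$ contribute
$r^2$ times an operator that does not depend on $r$. Dividing by $r^2$ as in
eq.~\eqref{eq:G}, we get
\begin{equation}\label{eq:dla}
H\cA(\xi)=\Theta+\int_0^\xi\ud\xi'\,\cA(\xi') .
\end{equation}
The operator $\Theta$ contains the large dipoles, including the nonlinear term of
eq.~\eqref{eq:bal}. We make no approximation for it. It follows that the vector
defined in eq.~\eqref{eq:u} obeys
\begin{equation}\label{eq:udla}
\partial_tu(t,\xi)=\theta(t)+\int_0^\xi\ud\xi'\,u(t,\xi'),\qquad
\theta(t)=E_y\,\delta\Theta[U_{y+t}] .
\end{equation}

Let $F(t,\xi)=\|u(t,\xi)\|^2=V(y,y+t;\xi)$. This is the incoherent cross section
at resolution $\xi$, with the breakup confined to $[0,y]$ and a gap of at least
$t$. Our main result is that eq.~\eqref{eq:udla} implies, for arbitrary
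$u(0,\xi)$ and with no further approximation,
\begin{equation}\label{eq:main}
\begin{split}
C(y,Y;\xi)={}&\frac12\big[F(0,\xi)+F(\tau,\xi)\big]\\
&+\frac12\int_0^\xi\!\ud\zeta\,\sqrt{\frac{\tau}{\zeta}}\,
\Big[I_1\big(2\sqrt{\tau\zeta}\big)F(0,\xi-\zeta)
-J_1\big(2\sqrt{\tau\zeta}\big)F(\tau,\xi-\zeta)\Big]\\
&-\frac{\tau}{2}\int_0^\xi\!\ud\zeta\int_0^\tau\!\ud t\,
\frac{I_1\big(2\sqrt{(\tau-t)\zeta}\big)\,J_1\big(2\sqrt{t\zeta}\big)}
{\sqrt{t(\tau-t)}}\,F(t,\xi-\zeta)\;+\;\cE ,
\end{split}
\end{equation}
where $I_n$ and $J_n$ are Bessel functions and the boundary term satisfies
\begin{equation}\label{eq:err}
|\cE|\le\frac12\,I_0\big(2\sqrt{\tau\xi}\big)
\left(\int_0^\tau\ud t\,\|\theta(t)\|\right)^2 .
\end{equation}
Apart from $\cE$, the right hand side of eq.~\eqref{eq:main} is linear in measured
cross sections. Its kernels are regular and it involves no derivatives of the
data.

To prove this, consider the symmetric function
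$K(t,t';\xi)=\mathrm{Re}\,(u(t,\xi),u(t',\xi))$. We know its diagonal
$K(t,t)=F(t)$ and want $K(0,\tau)=C$. The key point is that $K$ obeys a closed
equation, although both vectors are taken at the same $\xi$.
Equation~\eqref{eq:udla} says that $\partial_\xi\partial_tu=u$, and hence
\begin{equation}
\partial_\xi\,\partial_t\partial_{t'}K
=\mathrm{Re}\,\big(u(t),\partial_{t'}u(t')\big)
+\mathrm{Re}\,\big(\partial_tu(t),u(t')\big)
=(\partial_t+\partial_{t'})K .
\end{equation}
Let $z$ denote the integration operator, $(zf)(\xi)=\int_0^\xi\ud\xi'f(\xi')$.
Integrating from $\xi=0$, where $\partial_tu=\theta$, gives
\begin{equation}\label{eq:pde}
\partial_t\partial_{t'}K=z\,(\partial_t+\partial_{t'})K+\beta,\qquad
\beta(t,t')=\mathrm{Re}\,(\theta(t),\theta(t')) .
\end{equation}
On a finite range of $\xi$ the operator $z$ is bounded, and it commutes with
$\partial_t$ and $\partial_{t'}$. We can therefore treat it as a number inside
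entire functions, and solve the hyperbolic equation~\eqref{eq:pde} by Riemann's
classical method.

The function $k=e^{-z(t+t')}K$ satisfies
$\partial_t\partial_{t'}k-z^2k=e^{-z(t+t')}\beta$. The function
$w=J_0\big(2z\sqrt{t(\tau-t')}\big)$ satisfies $\partial_t\partial_{t'}w=z^2w$,
and equals $1$ on the lines $t=0$ and $t'=\tau$. Together they obey
\begin{equation}
2w\,e^{-z(t+t')}\beta
=\partial_t\big[w\,\partial_{t'}k-(\partial_{t'}w)\,k\big]
+\partial_{t'}\big[w\,\partial_tk-(\partial_tw)\,k\big].
\end{equation}
We integrate this over the triangle $D=\{0<t<t'<\tau\}$. On the diagonal
$\partial_tk=\partial_{t'}k$ by symmetry, so the derivatives of $k$ cancel there.
What remains is
\begin{equation}
2\int_D\ud t\,\ud t'\,w\,e^{-z(t+t')}\beta
=k(0,0)+k(\tau,\tau)-2k(0,\tau)
+\int_0^\tau\ud t\,(\partial_tw-\partial_{t'}w)\,k\,\Big|_{t'=t}.
\end{equation}
Multiplying by $e^{z\tau}$ and defining
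$\rho(a,b)=e^{z(a-b)}J_0(2z\sqrt{ab})$, we obtain
\begin{equation}\label{eq:opform}
\begin{split}
K(0,\tau)={}&\tfrac12\rho(\tau,0)F(0)+\tfrac12\rho(0,\tau)F(\tau)
+\tfrac12\int_0^\tau\ud t\,\big[(\partial_a+\partial_b)\rho\big](\tau-t,t)\,F(t)\\
&-\int_D\ud t\,\ud t'\,\rho(\tau-t',t)\,\beta(t,t') .
\end{split}
\end{equation}

It remains to write $\rho$ as an integral operator in $\xi$. Multiplying the
power series and using $\sum_l\binom{m}{l}\binom{n}{l}=\binom{m+n}{m}$ gives
\begin{equation}
\rho(a,b)=\sum_{m,n\ge0}\frac{(m+n)!}{(m!\,n!)^2}\,a^m(-b)^nz^{m+n}.
\end{equation}
Since $(z^pf)(\xi)=\int_0^\xi\ud\zeta\,\zeta^{p-1}f(\xi-\zeta)/(p-1)!$ for
$p\geq1$, the double sum factorizes:
\begin{equation}\label{eq:kernel}
(\rho f)(\xi)=f(\xi)+\int_0^\xi\ud\zeta\,\partial_\zeta\Phi(a,b;\zeta)\,f(\xi-\zeta),
\qquad
\Phi=I_0\big(2\sqrt{a\zeta}\big)\,J_0\big(2\sqrt{b\zeta}\big).
\end{equation}
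The two factors of $\Phi$ satisfy $\partial_a\partial_\zeta I_0=I_0$ and
$\partial_b\partial_\zeta J_0=-J_0$. The corresponding terms cancel in
\begin{equation}
(\partial_a+\partial_b)\,\partial_\zeta\Phi
=-\frac{a+b}{\sqrt{ab}}\,I_1\big(2\sqrt{a\zeta}\big)\,J_1\big(2\sqrt{b\zeta}\big).
\end{equation}
With these kernels the first line of eq.~\eqref{eq:opform} becomes the explicit
terms of eq.~\eqref{eq:main}. Because $\beta$ does not depend on $\xi$, the
second line is
$\cE=-\int_D\ud t\,\ud t'\,\Phi(\tau-t',t;\xi)\,\beta(t,t')$. The
bound~\eqref{eq:err} follows from $|J_0|\le1$, the monotonicity of $I_0$ and
$|\beta|\le\|\theta(t)\|\,\|\theta(t')\|$. This completes the proof.

As a check, take $\theta=0$ and $u=I_0(2\sqrt{t\xi})$ times a fixed unit vector,
so that $F=1+2t\xi+\frac32t^2\xi^2+\dots$. The three lines of
eq.~\eqref{eq:main} give
$1+\tau\xi+(\frac34-\frac14-\frac14)\tau^2\xi^2+\dots$, which agrees with the
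expansion of $C=I_0(2\sqrt{\tau\xi})$.

The unknown dynamics of the saturation region enters eq.~\eqref{eq:err} only
through a factor independent of $Q^2$. The boundary term grows with $\xi$ at most
like one gluon ladder of length $\tau$. The natural scale for $C$, on the other
hand, contains two ladders of lengths $y$ and $Y$. Suppose the cross section has
the usual double logarithmic growth, $\ln V(Y,Y;\xi)\simeq4\sqrt{Y\xi}$, which
can be checked in the same data. Since $\tau\le Y$, the error in the correlation
coefficient is then
\begin{equation}\label{eq:relerr}
\frac{|\cE|}{\sqrt{V(y,y;\xi)\,V(Y,Y;\xi)}}
\le\exp\Big[-2\sqrt{y\xi}+o\big(\sqrt{\xi}\big)\Big],
\end{equation}
and vanishes at large $\xi$ for any fixed $y>0$.

\section{Longitudinal structure of the initial condition for AA}\label{sec:aa}

For two dense nuclei $A$ and $B$ we use the factorization formula of Gelis, Lappi
and Venugopalan (Ref.~\cite{Gelis:2008sz}, eqs.~(10) and (22)). It states that,
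at leading logarithmic accuracy, an inclusive correlation is the classical one
averaged over two independent JIMWLK trajectories. An observable at rapidity
$\eta$ is evaluated with the Wilson lines at $y_A=Y_0-\eta$ and $y_B=Y_0+\eta$,
where $Y_0$ is fixed by the collision energy. As in~\cite{Schenke:2016ksl}, we
apply it to the energy density. Just after the collision this
is~\cite{Kovner:1995ts,Lappi:2006hq}
\begin{equation}\label{eq:eps}
\varepsilon=\frac{g^2}{2}f^{abe}f^{cde}
\big(\delta^{ij}\delta^{kl}+\epsilon^{ij}\epsilon^{kl}\big)\,
\alpha_A^{ia}\alpha_B^{jb}\alpha_A^{kc}\alpha_B^{ld}.
\end{equation}
Like $G$, it requires a transverse resolution. We take the same $r\ll1/\qs$ as in
the DIS measurement, an identification that holds at leading logarithmic accuracy
in $r$.

Let us average eq.~\eqref{eq:eps} over a global color rotation of nucleus $B$.
This replaces $\alpha_B^{jb}\alpha_B^{ld}$ by $\delta^{bd}h^{jl}/(\nc^2-1)$, where
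$h^{jl}=\alpha_B^{jb}\alpha_B^{lb}$ is symmetric and has trace $G_B$. For such a
matrix
$(\delta^{ij}\delta^{kl}+\epsilon^{ij}\epsilon^{kl})h^{jl}=\delta^{ik}G_B$, and
therefore
\begin{equation}\label{eq:split}
\varepsilon=\kappa\,G_AG_B+\varepsilon',\qquad
\kappa=\frac{g^2\nc}{2(\nc^2-1)} .
\end{equation}
The nonsinglet part $\varepsilon'$ averages to zero under color rotations of
either nucleus. The mean of eq.~\eqref{eq:split} is the known result
of~\cite{Lappi:2006hq}, and the equal rapidity covariance was computed for
Gaussian sources in~\cite{Albacete:2018bbv}.

Consider a head-on collision of identical nuclei with mean profile
$\langle G(\bt)\rangle_y=m_yT(\bt)$, where $\int\ud^2\bt\,T=1$. We thus neglect
the change of the mean nuclear shape with rapidity, which can be tested in
coherent diffraction. The mode of the energy density that matches the DIS
amplitude is
\begin{equation}\label{eq:phi}
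\phi(\eta)=\int\ud^2\bt\,e^{-i\Dt\cdot\bt}\,
\frac{\delta\varepsilon(\bt,\eta)}{\kappa\,m_{y_A}m_{y_B}T(\bt)} ,
\end{equation}
where the integral covers the finite area of the nucleus. For a uniform profile,
$\phi$ is just a Fourier coefficient of
$\delta\varepsilon/\langle\varepsilon\rangle$. Equation~\eqref{eq:split} gives
\begin{equation}\label{eq:three}
\phi(\eta)=\frac{X^A_{y_A}}{m_{y_A}}+\frac{X^B_{y_B}}{m_{y_B}}+\chi(\eta),
\end{equation}
where $\chi$ comes from $\kappa\,\delta G_A\delta G_B+\varepsilon'$. It vanishes
when averaged over either trajectory with the other held fixed. The first two
terms are therefore precisely the fluctuation that can be attributed to each
wavefunction separately. For the same reason the three terms are mutually
orthogonal, also at different rapidities.

Let a hat denote normalization by the mean: $\hat C(y,Y)=C(y,Y)/(m_ym_Y)$,
$\hat V(s,Y)=V(s,Y)/m_Y^2$ and $\hat\sigma_k(Y)=\sigma_k(Y)/m_Y^2$. For
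$\eta_1\le\eta_2$, orthogonality gives
\begin{equation}\label{eq:aa}
\big\langle\phi^*(\eta_1)\phi(\eta_2)\big\rangle
=\hat C(Y_0-\eta_2,Y_0-\eta_1)+\hat C(Y_0+\eta_1,Y_0+\eta_2)
+\big(\chi(\eta_1),\chi(\eta_2)\big).
\end{equation}
The first two terms are the DIS observable~\eqref{eq:main}. The last is at most
$\|\chi(\eta_1)\|\,\|\chi(\eta_2)\|$ in magnitude, where
\begin{equation}\label{eq:rem}
\|\chi(\eta)\|^2=\big\langle|\phi(\eta)|^2\big\rangle
-\hat V(y_A,y_A)-\hat V(y_B,y_B).
\end{equation}
DIS data and the glasma variances at single rapidities thus bound the long range
correlation from both sides.

We can also obtain a statement that needs no AA input at all. Take $\eta>0$,
$y=Y_0-\eta$ and $Y=Y_0+\eta$. By orthogonality, $\chi$ can only increase the
mean square difference between $\eta$ and $-\eta$. Dropping it and then using
$C\le\cB$, we find
\begin{equation}\label{eq:fb}
\begin{split}
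\tfrac12\big\langle|\phi(\eta)-\phi(-\eta)|^2\big\rangle
&\ge\hat V(y,y)+\hat V(Y,Y)-2\hat C(y,Y)\\
&\ge\hat V(Y,Y)-\hat V(y,Y)
+\sum_{k=0}^n\Big(\sqrt{\hat\sigma_k(Y)}-\sqrt{\hat\sigma_k(y)}\Big)^2 .
\end{split}
\end{equation}
By eq.~\eqref{eq:V}, the last line contains only ratios of incoherent to coherent
cross sections, in which the meson wavefunction cancels. It does not rely on
eq.~\eqref{eq:dla}. Incoherent events with a gap shorter than $2\eta$, and any
energy dependence of the normalized gap distribution, each force a minimum
violation of boost invariance in the glasma.

Part of $\chi$ can also be expressed through $C$. For translationally invariant
nuclei in a periodic box, the term $\delta G_A\delta G_B$ contributes
$\sum_{\qt}X^A(\qt)X^B(\Dt-\qt)/(m_{y_A}m_{y_B})$ to $\chi$. Being a color
singlet, it is orthogonal to $\varepsilon'$. It adds
$\sum_{\qt}\hat C_A(\qt)\,\hat C_B(\Dt-\qt)$ to the correlation, where
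$\hat C_A$ and $\hat C_B$ are the first two terms of eq.~\eqref{eq:aa}. We have
not determined the correlation of $\varepsilon'$ from DIS. The Sudakov
suppression of nonsinglet correlations in double parton
scattering~\cite{Mekhfi:1988kj} suggests that it is small at high resolution, but
we neither prove nor use this.

\section{Conclusions}\label{sec:conc}

We have identified the DIS observable asked for in Ref.~\cite{Lappi:2009}. It is
built from incoherent vector meson production, where the edge of the rapidity gap
provides a second longitudinal scale (\se\ref{sec:evol}). In the full nonlinear
theory, the overlap of two gap distributions bounds the rapidity correlation in
the wavefunction and gives its initial slope exactly (\se\ref{sec:nonlin}). In
the double logarithmic regime, the $Q^2$ dependence determines the correlation at
any separation, up to a boundary term that is suppressed at high resolution
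(\se\ref{sec:inv}). The same function gives the contribution of each nucleus to
the energy density correlation of the glasma (\se\ref{sec:aa}).

These results hold at leading logarithmic accuracy and concern the initial state,
before hydrodynamical evolution. At this accuracy the minimum gap needed to
identify a diffractive event counts as zero. Over the limited rapidity range of
the EIC the resulting corrections may be sizable, and we have not computed them.
The relations of \se\ref{sec:nonlin} need no range in $Q^2$, so they also apply
to photoproduction at higher energies. For the experiments, the implication is
that incoherent cross sections should be measured differentially in the size of
the gap.

\end{document}
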